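# Jeans' theorem for generic axially symmetric steady states of galactic dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A star in a stationary, axially symmetric galaxy conserves its energy $E$ and the axial component $L$ of its angular momentum. We ask whether it has a third integral of motion when the potential is generated by the stars themselves. For the steady states $f=\Phi(E,L)$ of the Vlasov–Poisson system we prove that, for a residual set of functions $\Phi$, there is no third integral of class $C^1$ in the populated part of phase space. Neither slow rotation nor closeness to spherical symmetry is assumed. The class $C^1$ cannot be replaced by $C^0$. The non-existence theorem holds also for the Nordström–Vlasov system.

## 1. Introduction

A galaxy in equilibrium is modelled by the stationary Vlasov–Poisson system
$$v\cdot\nabla_xf-\nabla U\cdot\nabla_vf=0,\tag{1.1}$$
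$$\Delta U=4\pi\int f\,dv,\qquad \lim_{|x|\to\infty}U=0.\tag{1.2}$$
Here $x,v\in\mathbb R^3$, $f\ge0$ is the density of the stars in phase space, and $U$ is their potential. If $U$ is invariant under rotations about the $x_3$-axis, then
$$E=\tfrac12|v|^2+U(x),\qquad L=x_1v_2-x_2v_1$$
are constant along the orbits, and every function of them solves (1.1). Self-consistent solutions of this form have been constructed by Rein [21] and by Strauss and Wu [24], among others.

The classical theory, which goes back to Jeans [15], assumes that (1.1) has no other solutions. This forces the radial and vertical velocity dispersions of any stellar population to be equal, which is not what is observed in the Milky Way. The discrepancy led to the problem of the *third integral*. A formal third integral was constructed by Contopoulos [6], and the computations of Hénon and Heiles [13] showed regular and irregular orbits side by side. An exact third integral does exist in spherical potentials and in some special self-consistent models [7]. The accepted picture is that such models are exceptional, but to our knowledge this has not been proved.

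The known rigorous results are of two kinds. The first concerns spherical symmetry. There the statement that $f$ depends only on the classical integrals was proved by Batt, Faltenbacher and Horst [2]. It holds in scalar gravity [5] and fails in general relativity [22].

The second concerns Hamiltonians which can be perturbed freely. Generic Hamiltonians are not integrable in the sense of Markus and Meyer [18], and $C^2$-generic ones have no additional continuous integral [4]. The problem is harder when only the potential is varied. Non-integrability is known for certain random potentials [9], hyperbolic orbits for generic potentials at low energy [8], and non-degeneracy of closed orbits for generic potentials [3]. None of these results applies to (1.1)–(1.2). A self-consistent potential is subharmonic and has an equatorial symmetry. Moreover, the free datum is the function $\Phi$, and changing it changes the potential non-locally.

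In this paper we show that, for generic $\Phi$, every $C^1$ solution of (1.1) in the potential of a steady state $f=\Phi(E,L)$ is locally a function of $E$ and $L$ in the populated region. The proof uses neither local perturbations nor a closing lemma. It only needs the first order variations of the potential to be dense. A Baire argument, in the manner of Fort [10], shows that a third integral would generically have to survive all these variations. Its invariant tori would then give a contradiction. For resonant tori the mechanism is that of Poincaré [20], combined with Mañé's idea [17] of separating invariant measures by potentials. For the remaining tori we use their caustics.

In section 2 we describe the steady states and state the main theorem, which is proved in section 3. Section 4 treats the neighbourhood of the polytropes, continuous integrals, and scalar gravity.

We denote cylindrical coordinates by $(R,\varphi,z)$. A function of $x$ is called *symmetric* if it is independent of $\varphi$ and even in $z$. We write $\mathcal N\rho=|x|^{-1}*\rho$.

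## 2. Two-integral steady states

Fix $k\ge0$ and $E_0<0$. Let $\Psi=C^\infty(\mathbb R^2)$ with its usual Fréchet topology. For $\psi\in\Psi$ we put
$$\Phi_\psi(E,L)=(E_0-E)^k\,e^{\psi(E,L)}\quad\text{for }E<E_0,$$
and $\Phi_\psi=0$ for $E\ge E_0$. This class contains the polytropes with $k\ge 0$, the King models and their rotating generalizations. The density of $f=\Phi_\psi(E,L)$ is $G_\psi(x,U(x))$, where for $u<E_0$
$$G_\psi(x,u)=(E_0-u)^{k+\frac32}\int_{|w|^2<2}\big(1-\tfrac12|w|^2\big)^k\exp\psi\Big(u+\tfrac12(E_0-u)|w|^2,\ \sqrt{E_0-u}\,(x_1w_2-x_2w_1)\Big)dw,$$
and $G_\psi=0$ for $u\ge E_0$. The function $G_\psi$ is $C^1$, is smooth for $u<E_0$, and depends on $x$ only through $R$.

Let $B$ be the Banach space of continuous symmetric functions which vanish at infinity, with the supremum norm. By a *steady state* we mean a pair $(\psi,U)\in\Psi\times B$ such that
$$U+\mathcal N[G_\psi(x,U)]=0.\tag{2.1}$$
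Then $U\in C^2$, and the set $D=\{U<E_0\}$ occupied by the stars is bounded. We disregard the trivial solution $U=0$. Evenness in $z$ is no restriction, since it holds automatically after a translation [1, 12].

Our main result is the following.

**Theorem 1.** *There is a residual set $\Psi_*\subset\Psi$ with the following property. Let $(\psi,U)$ be any steady state with $\psi\in\Psi_*$, and let $F$ be any $C^1$ solution of (1.1) on $\{E<E_0\}$. Then*
$$dF\wedge dE\wedge dL=0.$$
*In particular, $F$ is constant on each connected component of each regular level set of $(E,L)$, and it depends only on $R$, $z$, $v_\varphi$ and $v_R^2+v_z^2$.*

**Remark 1.** The function $F$ is not assumed to be symmetric or to generate $U$. It may be an integral of motion, a population of test stars, or another galaxy with the same potential. Genericity is necessary, because $|x\wedge v|^2$ is a third integral in every spherical steady state. In section 4.1 we exhibit an open set of $\psi$ for which steady states exist.

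The rest of this section collects the facts about (2.1) that we need. The first follows from the method of moving planes [12].

**Lemma 1.** *For every steady state, $\partial_zU>0$ when $z>0$.*

*Proof:* For $\lambda>0$ and $z>\lambda$ let $w(R,z)=U(R,2\lambda-z)-U(R,z)$. Then $\Delta w=cw$ with $c$ bounded. At a point outside $D$ where $w>0$, both densities vanish and $\Delta w=0$. Let $S_\lambda=D\cap\{z>\lambda,\ w>0\}$. Testing with $w_+$ and using the Sobolev inequality we get
$$\int|\nabla w_+|^2\le C\int_{S_\lambda}w_+^2\le C|S_\lambda|^{2/3}\int|\nabla w_+|^2 .$$
Hence $w\le0$ whenever $|S_\lambda|$ is small, in particular for large $\lambda$.

The set of $\lambda>0$ for which $w\le0$ is closed in $(0,\infty)$. For such a $\lambda$ we have $w\not\equiv0$, since two parallel planes of symmetry would make $U$ periodic. Thus $w<0$ by the strong maximum principle, and $|S_{\lambda'}|\to0$ as $\lambda'\to\lambda$. So the set is also open, and it equals $(0,\infty)$. Hopf's lemma gives $\partial_zU>0$ on $z=\lambda$. □

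Replacing $\psi$ by $\psi+\varepsilon g$ at fixed $U$ changes the density, to first order, by $\varepsilon\rho_g$, where
$$\rho_g=\int\Phi_\psi(E,L)\,g(E,L)\,dv .$$
Let $B_D$ be the space of the functions in $B$ which vanish outside $D$. The next lemma uses the classical inversion of Fricke [11] and Lynden-Bell [16].

**Lemma 2.** *The functions $\rho_g$, $g\in\Psi$, are dense in $B_D$.*

*Proof:* Let $j\ge0$ be an integer and $\theta\in C_c^\infty((-\infty,E_0))$. Put
$$\chi(E)=\int_E^\infty\theta^{(j+2)}(s)(s-E)^{-1/2}ds,\qquad g=\chi(E)L^{2j}/\Phi_\psi .$$
Since $\chi$ vanishes near $[E_0,\infty)$, $g$ extends by zero to an element of $\Psi$. With non-zero constants $c_j,c_j'$,
$$\rho_g=c_jR^{2j}\int_U^\infty\chi(E)(E-U)^{j+\frac12}dE=c_j'R^{2j}\theta(U).$$
These functions span an algebra, which has no common zero in $D$. By lemma 1 it separates the points $(R,|z|)$ of $D$. The Stone–Weierstrass theorem concludes the proof. □

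The linearization of (2.1) with respect to $U$ is the operator
$$AV=V+\mathcal N[\partial_uG_\psi(x,U)V]$$
on $B$, which is a compact perturbation of the identity. We call the steady state *non-degenerate* if $A$ is invertible.

**Lemma 3.** *There is a residual set $\Psi_0\subset\Psi$ such that all steady states with $\psi\in\Psi_0$ are non-degenerate.*

*Proof:* We follow Smale's argument [23]. Fix a steady state. Since $V=AV-\mathcal N[\partial_uG_\psi V]$, we have $B=AB+\mathcal NB_D$. The range $AB$ is closed and has finite codimension. By lemma 2 there are therefore $g_1,\dots,g_N\in\Psi$ such that
$$(t,V)\mapsto AV+\sum t_i\,\mathcal N\rho_{g_i}$$
maps $\mathbb R^N\times B$ onto $B$. This remains true in a closed neighbourhood $\mathcal V$ of the steady state in $\Psi\times B$. We may assume that in $\mathcal V$ the functions $U$ are uniformly bounded and the sets $D$ lie in a fixed ball.

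Let $Z$ be the set of those $\psi$ which have a degenerate steady state in $\mathcal V$. It is closed, by (2.1) and the compactness of $\mathcal N$. Given any $\psi_1$, consider the pairs $(t,U)$ for which $(\psi_1+\sum t_ig_i,U)$ is a steady state in $\mathcal V$. They are contained in a second countable $C^1$ manifold of solutions, of dimension $N$. The degenerate ones are critical points of the projection $(t,U)\mapsto t$. By Sard's theorem $\psi_1+\sum t_ig_i\notin Z$ for almost all $t$, so $Z$ is nowhere dense. Countably many neighbourhoods $\mathcal V$ cover all steady states. □

Let $(\psi,U)$ be non-degenerate. By the implicit function theorem, every $\psi'$ near $\psi$ has a unique steady state $\mathbf U(\psi')$ near $U$ in $B$, and
$$\mathbf U(\psi+\varepsilon g)=U+\varepsilon V_g+o(\varepsilon),\qquad V_g=-A^{-1}\mathcal N\rho_g .\tag{2.2}$$
By (2.1), the map $\mathbf U$ is continuous with values in $C^1$, and (2.2) holds in $C^1$.

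**Lemma 4.** *Every symmetric $V\in C_c^\infty(D)$ is a uniform limit of functions $V_g$.*

*Proof:* We have $AV=\mathcal Ny$ with $y=-\Delta V/4\pi+\partial_uG_\psi V\in B_D$. Approximate $-y$ by functions $\rho_g$. □

## 3. The third integral

The proof of theorem 1 is divided into five subsections.

### 3.1 Persistence

The following lemma says that, for generic $\psi$, any object attached to a steady state survives along a sequence of perturbations in every direction.

**Lemma 5.** *Let $Y$ be a separable metric space. Let $P$ be any set of triples $(\psi,U,y)\in\Psi_0\times B\times Y$ in which $(\psi,U)$ is a steady state. There is a meagre set $M\subset\Psi$ such that, if $(\psi,U,y)\in P$, $\psi\notin M$ and $g\in\Psi$, then there exist $(\psi_n,U_n,y_n)\in P$ and $\varepsilon_n\to0^+$ with*
$$y_n\to y,\qquad U_n=U+\varepsilon_nV_g+o(\varepsilon_n)\ \text{ in }C^1.\tag{3.1}$$

*Proof:* For each set $\mathcal W$ in a countable base of $B\times Y$, let $P(\mathcal W)$ be the set of $\psi'$ such that $(\psi',U',y')\in P$ for some $(U',y')\in\mathcal W$. Let $M$ be the union of the boundaries of the closed sets $\overline{P(\mathcal W)}$. Each of these boundaries is nowhere dense.

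Let $(\psi,U,y)\in P$ with $\psi\notin M$, and choose basic neighbourhoods $\mathcal W_n$ shrinking to $(U,y)$. Then $\psi$ is an interior point of each $\overline{P(\mathcal W_n)}$. Choose $\varepsilon_n\to0^+$ with $\psi+\varepsilon_ng\in\overline{P(\mathcal W_n)}$. Then choose $\psi_n\in P(\mathcal W_n)$ so close to $\psi+\varepsilon_ng$ that $\psi_n\to\psi$ and
$$\|\mathbf U(\psi_n)-\mathbf U(\psi+\varepsilon_ng)\|_{C^1}\le\varepsilon_n^2 .$$
Let $(U_n,y_n)\in\mathcal W_n$ correspond to $\psi_n$. Local uniqueness gives $U_n=\mathbf U(\psi_n)$ for large $n$, and (3.1) follows from (2.2). □

### 3.2 Integrals of the meridional motion

Fix a steady state and a value $L\ne0$. The variables $q=(R,z)$ and $p=(v_R,v_z)$ evolve according to the Hamiltonian
$$H=\tfrac12|p|^2+W(q),\qquad W=U+\frac{L^2}{2R^2}.$$
We work in $\mathcal O=\{H<E_0\}$. Here the energy levels are compact and lie above $D$. The flow $\mathcal H^t$ of the Hamiltonian vector field $X_H$ is complete, $C^1$ and symplectic.

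By an *integral* we mean a $C^1$ function $I$ on an open subset of $\mathcal O$ such that $\{I,H\}=0$. A point is *regular* for $I$ if $dH\wedge dI\ne0$ there. The regular points at which $(H,I)$ takes a given value form a $C^1$ surface $S$, which we call a *level surface*. Its tangent planes are spanned by $X_H$ and $X_I=(\partial_pI,-\partial_qI)$, so it is Lagrangian.

The field $X_I$ is only continuous, but it is invariant under $\mathcal H^t$, because this flow is symplectic and preserves $I$. In flow box coordinates $(t',s')$ on $S$, with $X_H=\partial_{t'}$, we therefore have $X_I=a(s')\partial_{t'}+b(s')\partial_{s'}$ with $a,b$ continuous and $b\neq0$. The functions
$$t=t'-\int\frac ab\,ds',\qquad s=\int\frac{ds'}b$$
are $C^1$ coordinates in which $X_H=\partial_t$ and $X_I=\partial_s$. They are unique up to a translation. Hence $X_I$ has a local flow $\mathcal I^s$ on $S$ which commutes with $\mathcal H^t$, and $S$ carries the invariant area $dt\,ds$. Contracting the volume form with $X_H$ and $X_I$ gives
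$$dq\,dp=dt\,ds\,dH\,dI.\tag{3.2}$$
A compact component of a level surface is a quotient of the $(t,s)$-plane by a lattice. We call it a *regular torus*.

**Lemma 6.** *Let $I$ be an integral on an invariant open set, and suppose that it has a regular point. Then it has a regular periodic point or a regular torus.*

*Proof:* The set $\mathcal O$ has finite volume. By (3.2), some level surface $S$ is non-empty and has finite area. It is invariant under $\mathcal H^t$. Applying Poincaré's recurrence theorem to a small coordinate square, we find $\zeta\in S$, $T>0$ and $s_0$ with
$$\mathcal H^T\zeta=\mathcal I^{s_0}\zeta .$$
If $s_0=0$, the point $\zeta$ is periodic.

Suppose $s_0\ne0$, and let $(s_-,s_+)$ be the maximal interval on which $\mathcal I^s\zeta$ is defined in $S$. The maximal interval of $\mathcal H^T\zeta$ is the same, while that of $\mathcal I^{s_0}\zeta$ is shifted by $s_0$. So the interval is $\mathbb R$. The set $\{\mathcal H^t\mathcal I^s\zeta:(t,s)\in\mathbb R^2\}$ is then open in $S$ and is the quotient of $\mathbb R^2$ by a discrete subgroup. Since its area is finite, it is a torus. □

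We now exclude the two alternatives.

### 3.3 Periodic orbits

**Proposition 1.** *There is a residual set $\Psi_1\subset\Psi_0$ such that, for every steady state with $\psi\in\Psi_1$ and every rational $L\ne0$, no integral defined near a periodic orbit is regular on that orbit.*

*Proof:* For each rational $L\neq0$ we apply lemma 5 to the triples $(\psi,U,(\zeta,T))$ with $\zeta\in\mathcal O$, $T>0$ and $\mathcal H^T\zeta=\zeta$. We obtain $\Psi_1$ by removing the resulting meagre sets from $\Psi_0$.

Let $\psi\in\Psi_1$, and suppose that $I$ is regular on the $T$-periodic orbit through $\zeta$. For small $|s|$ the point $\zeta_s=\mathcal I^s\zeta$ is again $T$-periodic. Denote its orbit by $(q_s(t),p_s(t))$.

Fix $s$ and $g$. Lemma 5 gives potentials $U_n$ as in (3.1), with periodic orbits $\gamma_n$ whose initial points tend to $\zeta_s$ and whose periods tend to $T$. These orbits converge uniformly to the orbit of $\zeta_s$. Along $\gamma_n$,
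$$\frac{dI}{dt}=-\partial_pI\cdot\nabla(U_n-U).$$
We integrate over one period, divide by $\varepsilon_n$ and pass to the limit. Since $\partial_sq_s=\partial_pI$, the result is
$$0=\int_0^T\partial_pI\cdot\nabla V_g\,dt=\frac d{ds}\int_0^TV_g(q_s(t))\,dt .$$
By lemma 4, $\int_0^TV(q_s(t))\,dt$ is independent of $s$ for every symmetric $V\in C_c^\infty(D)$. The curve $q_s$ is therefore contained in the union of $q_0$ and its mirror image in the line $z=0$.

Take a closed time interval on which $p_s\ne0$. On it, $q_s$ meets one of these two curves at infinitely many points. At an accumulation point the two curves are tangent. They have the same energy, so their velocities there are equal or opposite. Thus $\zeta_s$ lies on one of four fixed periodic orbits: that of $\zeta$, its time reversal, or their mirror images. But the arc $s\mapsto\zeta_s$ is transversal to the flow, so it meets each of them in a discrete set. This is a contradiction. □

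### 3.4 Invariant tori

**Proposition 2.** *There is a residual set $\Psi_*\subset\Psi_1$ such that, for every steady state with $\psi\in\Psi_*$ and every rational $L\ne0$, no integral has a regular torus.*

*Proof:* Let $K$ be the closure of a finite union of balls in $\mathbb R^4$ with rational centres and radii. Let $Y$ be the space of restrictions of $C^1$ functions to $K$, with the $C^1$ norm. For each such $K$ and each rational $L\ne0$ we apply lemma 5 to the triples $(\psi,U,I)$ for which
$$\psi\in\Psi_1,\qquad K\subset\mathcal O,\qquad\{I,H\}=0\text{ on }K .$$
We obtain $\Psi_*$ by removing these countably many meagre sets from $\Psi_1$.

Let $\psi\in\Psi_*$, and suppose that $\mathbb T$ is a regular torus of $I$, on which $H=E$ and $I=0$. Choose $K$ in the domain of $I$, with $\mathbb T$ in its interior. For any given $g$, lemma 5 provides $\psi_n\in\Psi_1$, Hamiltonians $H_n=H+U_n-U$ with $U_n$ as in (3.1), and integrals $I_n$ of $H_n$ which converge to $I$ in $C^1(K)$. We derive a contradiction in four steps.

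*Step 1. Neighbouring tori*

Choose a $C^1$ family of planes $N(\theta)$, $\theta\in\mathbb T$, transversal to $\mathbb T$. For $|c|\le\delta$, with $\delta$ small, the equations $H=E$, $I=c$ have a unique solution $e_c(\theta)\in\theta+N(\theta)$ near $\theta$. It is $C^1$ in $(\theta,c)$, and $e_c$ parametrizes a regular torus $\mathbb T_c$. In the same way, for large $n$, the equations $H_n=E$, $I_n=c$ define maps $e^n_c$. They converge to $e_c$ in $C^1$, uniformly in $c$.

Let $e=e_c=(q,p)$, and let $e'=e+w$ be a $C^1$-close map with $w=(\delta q,\delta p)\in N(\theta)$. A direct computation gives
$$e'^*(p\cdot dq)-e^*(p\cdot dq)=d\big(p\cdot\delta q+\tfrac12\delta p\cdot\delta q\big)+\sigma,\tag{3.3}$$
where
$$\sigma=\delta p\cdot d\big(q+\tfrac12\delta q\big)-\delta q\cdot d\big(p+\tfrac12\delta p\big).$$
We regard $\sigma$ as a form on $\mathbb T_c$. As $e'\to e$ in $C^1$, we have at each point
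$$\sigma(X_H)=dH(w)+o(|w|),\qquad\sigma(X_I)=dI(w)+o(|w|),\qquad|w|\le C|\sigma|.\tag{3.4}$$
The estimates are uniform on the torus. The third follows from the first two, because $(dH,dI)$ is injective on $N(\theta)$.

*Step 2. The actions lie on a straight line*

Fix a basis of cycles $\gamma_1,\gamma_2$ of $\mathbb T$, and define the actions
$$J_i(c)=\oint_{\gamma_i}e_c^*(p\cdot dq).$$
Take $e'=e_{c'}$ in (3.3) and let $c'\to c$. By (3.4), $\sigma/(c'-c)\to ds$. Hence $J_i$ is $C^1$ and $J_i'(c)=\oint_{\gamma_i}ds$. In other words, the lattice of $\mathbb T_c$ has a basis $(t_1,J_1')$, $(t_2,J_2')$.

If $J_1'$ and $J_2'$ were rationally dependent, the lattice would contain a non-zero vector $(T,0)$, and the orbits on $\mathbb T_c$ would be periodic. This is excluded by proposition 1. So $J_1'\ne0$, and the continuous function $J_2'/J_1'$ takes only irrational values. It is therefore constant, and *$J_2$ is an affine function of $J_1$.* Since $\psi_n\in\Psi_1$, the same is true of the actions $J^n_1,J^n_2$ defined by $e^n_c$.

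Let $\vartheta_1,\vartheta_2$ be the linear angles on $\mathbb T_c$, taken modulo one, which are dual to $\gamma_1,\gamma_2$. The frequency $\omega=d\vartheta_2(X_H)$ is continuous in $c$, and
$$|\omega(c)|=\frac{|J_1'(c)|}{\operatorname{area}(\mathbb T_c)}\ne0.\tag{3.5}$$
The flow on $\mathbb T_c$ is an irrational linear flow. Thus the time averages of a continuous function $V$ converge uniformly to its mean value $\langle V\rangle_c$ with respect to $dt\,ds$.

*Step 3. First variation of the action*

Fix $c\in(-\delta,\delta)$. For large $n$ choose $c_n$ with $J_1^n(c_n)=J_1(c)$. Then $c_n\to c$. Put
$$\Delta_n(c)=J_2^n(c_n)-J_2(c).$$
We claim that
$$\lim_{n\to\infty}\frac{\Delta_n(c)}{\varepsilon_n}=-\frac{\langle V_g\rangle_c}{\omega(c)}.\tag{3.6}$$
To prove this we compare the two tori at a suitable point, after removing a coboundary, as is customary in Aubry–Mather theory.

Take $e'=e^n_{c_n}$ in (3.3). Both tori are Lagrangian, so the integral of $\sigma$ over any contractible loop vanishes. Its periods are $0$ and $\Delta_n$. Therefore
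$$\sigma=\Delta_n\,d\vartheta_2+dS_n,\qquad S_n\in C^1(\mathbb T_c).$$
For $T>0$ define a $C^1$ function on $\mathbb T_c$ by
$$\chi_T=-\int_0^T\Big(1-\frac tT\Big)V_g\circ\mathcal H^t\,dt .$$
It satisfies
$$V_g-X_H\chi_T=\bar V_T:=\frac1T\int_0^TV_g\circ\mathcal H^t\,dt .$$
At a maximum point of $S_n+\varepsilon_n\chi_T$ we have $\sigma=\Delta_nd\vartheta_2-\varepsilon_nd\chi_T$. By (3.4), $|w|\le C_T(|\Delta_n|+\varepsilon_n)$ there. Both tori have energy $E$, so at this point (3.1) and (3.4) give
$$\begin{aligned}0=H_n(e')-H(e)&=dH(w)+\varepsilon_nV_g+o(|w|+\varepsilon_n)\\&=\omega\Delta_n+\varepsilon_n\bar V_T+o(|\Delta_n|+\varepsilon_n).\end{aligned}$$
It follows that $\Delta_n=O(\varepsilon_n)$ and
$$\limsup_{n\to\infty}\Big|\frac{\omega\Delta_n}{\varepsilon_n}+\langle V_g\rangle_c\Big|\le\sup_{\mathbb T_c}\big|\bar V_T-\langle V_g\rangle_c\big| .$$
Letting $T\to\infty$ proves (3.6).

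*Step 4. Caustics*

By step 2, each $\Delta_n(c)$ is an affine function of $J_1(c)$. So is the limit (3.6). In view of (3.5), the quantity
$$m(c)=\frac1{|J_1'(c)|}\int_{\mathbb T_c}V(q)\,dt\,ds$$
is an affine function of $J_1(c)$ for $V=V_g$. Since $g$ is arbitrary, lemma 4 extends this to every continuous symmetric $V$ with compact support in $D$.

Choose $c_-<0<c_+$ such that $J_1(0)$ is the midpoint of $J_1(c_-)$ and $J_1(c_+)$. The value of an affine function at the midpoint is its average. Hence, for $V\ge0$,
$$|J_1(c_+)-J_1(c_-)|\,m(0)=\int_{c_-}^{c_+}\!\int_{\mathbb T_c}V\,dt\,ds\,dc\le2\pi\int V\,dq .$$
The inequality follows from (3.2), because the measure $\delta(H-E)\,dq\,dp$ projects to $2\pi\,dq$ on $\{W<E\}$. Thus there is a constant $C$ such that, for all these $V$,
$$\int_{\mathbb T}V(q)\,dt\,ds\le C\int V\,dq .\tag{3.7}$$

Now consider a point of $\mathbb T$ at which $R$ is maximal. The coordinate disc of radius $r$ about this point projects into a rectangle of the $q$-plane with sides $o(r)$ and $O(r)$. We can therefore choose $V\geq0$ equal to one on this rectangle and on its mirror image, with $\int V\,dq=o(r^2)$. The left hand side of (3.7) is at least $\pi r^2$. For small $r$ this is a contradiction. □

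### 3.5 The Jeans theorem

*Proof of theorem 1:* Let $\psi\in\Psi_*$. By lemma 6 and propositions 1 and 2, for rational $L\ne0$ an integral on an invariant open subset of $\mathcal O$ has no regular point. It remains to treat the dependence of $F$ on $\varphi$.

Let $Q_\alpha$ be the rotation by the angle $\alpha$ about the $x_3$-axis. The Fourier components
$$F_m(x,v)=\frac1{2\pi}\int_0^{2\pi}e^{-im\alpha}F(Q_\alpha x,Q_\alpha v)\,d\alpha$$
are $C^1$ solutions of (1.1). For $R>0$ they have the form $F_m=e^{im\varphi}I_m(q,p,L)$. For fixed $L\neq0$, the functions $I_0$ and $|I_m|^2$ are integrals on $\mathcal O$.

Let $L\ne0$ be rational, let $E<E_0$ be a regular value of $H$, and let $\mathcal M$ be a connected component of $\{H=E\}$. Then $|I_m|$ is constant on $\mathcal M$. We show that the constant is zero if $m\ne0$.

The set $\mathcal M$ consists of all the points of energy $E$ above a component of $\{W\le E\}$. By lemma 1 this component meets the line $z=0$. It therefore contains a component $[R_1,R_2]$ of $\{W(\cdot,0)\le E\}$. Since $E$ is regular, the equatorial motion between $R_1$ and $R_2$ is a periodic orbit $\gamma\subset\mathcal M$. It bounds the disc
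$$\mathcal M\cap\{z=0,\ R_1\le R\le R_2,\ v_z\ge0\}.$$
If $I_m\ne0$ on $\mathcal M$, then $\arg I_m$ has a continuous branch on this disc. The quantity $m\varphi+\arg I_m$ is constant along the motion. After one period of $\gamma$ the second term returns to its initial value, while $\varphi$ changes by $\int LR^{-2}dt\ne0$. Hence $m=0$.

By lemma 1, the critical values of $H$ are those of $W(\cdot,0)$, and they form a null set. The points with rational $L\ne0$ and regular $E$ are therefore dense in $\{E<E_0\}$. By continuity $F_m=0$ for all $m\ne0$, so that $F=I_0(q,p,L)$.

Since $I_0$ has no regular point, $dF\wedge dE\wedge dL=0$ for rational $L\ne0$, and by continuity everywhere. Thus $dF$ is a combination of $dE$ and $dL$ on the dense set where these are independent. This gives the last assertions of the theorem, because the rotations of $(v_R,v_z)$ preserve $E$ and $L$. □

**Remark 2.** The proof also excludes axially symmetric $C^1$ third integrals which are defined only on an invariant, axially symmetric open subset of $\{E<E_0\}$, however small. In particular, no island of stability is smoothly foliated by invariant tori. The theorem makes no assertion about test particles with $E\ge E_0$, and it does not decide whether a particular $\psi$ belongs to $\Psi_*$.

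## 4. Complements

### 4.1 Steady states near the polytropes

Let $0\le k<7/2$ and $\nu=k+\frac32$. For $\psi=0$ and radial $U$, equation (2.1) is the Lane–Emden equation $\Delta y=-cy_+^\nu$ for $y=E_0-U$, with $c>0$. Since $\nu<5$, its regular solutions have a finite radius. The scaling $y\mapsto\lambda y(\lambda^{(\nu-1)/2}r)$ allows us to arrange $y(\infty)=E_0$. This gives a spherical steady state $(0,U_0)$.

This steady state is non-degenerate. Indeed, an element of the kernel of $A$ solves $\Delta V=-c\nu y_+^{\nu-1}V$, and it contains only spherical harmonics of even degree $l$.

- For $l=0$, the regular solutions are the multiples of $y+\frac{\nu-1}2ry'$. This function tends to $E_0\ne0$ at infinity, so the radial component vanishes.
- For $l\ge2$, we use that $U_0'>0$ solves the equation of degree one. Writing the component as $V_l=hU_0'$, we obtain
$$\int_0^\infty\Big[(U_0'h')^2+\frac{l(l+1)-2}{r^2}V_l^2\Big]r^2dr=0,$$
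so that $V_l=0$.

Hence every $\psi$ near $0$ has a steady state $\mathbf U(\psi)$. By elliptic regularity it is close to $U_0$ in $C^2$, and in $C^\infty$ on compact subsets of $\{U_0<E_0\}$.

The inequality $\partial_R^2U+3R^{-1}\partial_RU>0$ on $z=0$ holds for $U_0$. It therefore holds for $\mathbf U(\psi)$ in a fixed ball containing $D$. In this ball $W(\cdot,0)$ has at most one critical point, so the level sets of $(E,L)$ with $L\ne0$ and $E<E_0$ are connected. The singular ones are single circular orbits. For these steady states, with $\psi\in\Psi_*$, theorem 1 takes its classical form: $F=\hat F(E,L)$ wherever $L\ne0$.

### 4.2 Continuous integrals

The next proposition shows that theorem 1 is false in the class $C^0$. It is a consequence of the standard theory of twist maps.

**Proposition 3.** *Let $0\le k<7/2$. For all $\psi$ near $0$, the potential $\mathbf U(\psi)$ has a continuous integral of motion, compactly supported in $\{E<E_0\}$, which is not a function of $E$ and $L$.*

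*Proof:* In the potential $U_0$, fix $E_*\in(U_0(0),E_0)$. Let $\Theta(\ell)$ be the angle between successive pericentres of an orbit with energy $E_*$ and $|x\wedge v|=\ell$. As $\ell\to0$, $\Theta$ tends to $\pi$. At the circular orbit it tends to $2\pi(3+rU_0''/U_0')^{-1/2}$, which exceeds $\pi$ because the density decreases with $r$. So $\Theta'(\ell_*)\ne0$ for some $\ell_*$.

Fix $L_*\in(0,\ell_*)$. On the level $(E_*,L_*)$ of the meridional motion, the pericentres with $\ell$ near $\ell_*$ form an annulus. The return map to this annulus is the twist map $(\alpha,\ell)\mapsto(\alpha+\Theta(\ell),\ell)$. For $(\psi,E,L)$ near $(0,E_*,L_*)$, the corresponding return map is exact symplectic and $C^\infty$-close to it.

By Moser's theorem [19] there is a fixed Cantor set $\mathcal C$ of Diophantine numbers such that each of these maps has an invariant circle with rotation number $\beta$, for every $\beta\in\mathcal C$. The invariant circles of a twist map are uniformly Lipschitz graphs, and there is at most one for each irrational rotation number [14]. Our circles are therefore ordered and depend continuously on $(\beta,E,L)$.

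Let $h$ be a non-zero continuous function on $\mathbb R$ which is constant on each gap of $\mathcal C$ and vanishes outside its convex hull. Assign the value $h(\beta)$ to the invariant torus generated by the circle $\beta$, and to any gap between tori which it bounds. Assign the value zero elsewhere. Multiplying by a cut-off function of $(E,L)$ supported near $(E_*,L_*)$ gives the required integral. □

**Remark 3.** If $I$ is this integral, then $I(x,v)-I(x,-v)$ is an integral with zero density. Adding a small multiple of it to $\Phi_\psi(E,L)$ gives a non-negative weak solution of (1.1)–(1.2) which is continuous on $\{E<E_0\}$ and depends on a third integral. For $\psi\in\Psi_*$, no such solution with the same potential is $C^1$.

### 4.3 Scalar gravity

The stationary Nordström–Vlasov system for the density $f(x,p)$ and the scalar field $\phi$ is
$$p\cdot\nabla_xf-[(p\cdot\nabla\phi)p+\nabla\phi]\cdot\nabla_pf=0,\qquad\Delta\phi=e^{4\phi}\int\frac{f\,dp}{\sqrt{1+|p|^2}},\tag{4.1}$$
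where now $p\in\mathbb R^3$ is the momentum. We use the rescaling of Calogero [5, section 3.1]:
$$v=e^\phi p,\qquad U=\tfrac12(e^{2\phi}-1).$$
It transforms the first equation into (1.1), and the second into
$$\Delta\phi=e^{2\phi}\int\frac{f\,dv}{\sqrt{1+2E}} .$$

**Theorem 2.** *Let $-\frac12<E_0<0$. Theorem 1 holds for the solutions of (4.1) with $\phi\in B$ and $f=\Phi_\psi(E,L)$.*

*Proof:* The field $\phi$ solves an equation of the form (2.1), in which the density is
$$\frac{e^{2\phi}}{4\pi}\int\frac{\Phi_\psi(E,L)}{\sqrt{1+2E}}\,dv .$$
This is a $C^1$ function of $(R,\phi)$ which vanishes for $U\ge E_0$. Lemmas 1, 3 and 4 apply with $\phi$ in place of $U$, once lemma 2 is known. In lemma 2 we multiply $g$ by a smooth function equal to $\sqrt{1+2E}$ for $E\ge\min U$, which is possible since $\min U>-\frac12$. The resulting densities are non-zero multiples of $e^{2\phi}R^{2j}\theta(U)$, and they span the same algebra.

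The first variations of $U$ are those of $\phi$ multiplied by $e^{2\phi}$, so they have the density property of lemma 4. Section 3 uses only this property, the expansion (2.2) with its local uniqueness, and lemma 1. □
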